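\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Cut}{Cut}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[Distance differences and translated spheres]
{A short proof that the distance difference functions determine a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(N,g)$ be a closed Riemannian manifold, divided into an unknown open set $M$ and a known set $F=N\setminus M$ with non-empty interior. Lassas and Saksala proved that $(F,g|_F)$ and the unindexed family of functions $D_x(z_1,z_2)=d(x,z_1)-d(x,z_2)$ on $F\times F$, $x\in M$, determine $(N,g)$ up to isometry. We give a short proof of this theorem that uses only the inverse function theorem and textbook properties of the cut locus. Differentiating the data with respect to the source point gives an affine map that sends an open piece of one unit sphere into another unit sphere. Such a map cannot increase lengths, and the theorem follows by symmetry. Unlike the earlier proofs, this one does not compare the geodesics of two manifolds having the same data. It also gives Ivanov's extension of the theorem to complete manifolds and local data.
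\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation of the problem}
Suppose that waves travel with unit speed in a Riemannian manifold $(N,g)$. A source that goes off at a point $x$ at a time $t$ is first noticed at a point $z$ at the time $t+d(x,z)$. If $t$ is unknown, as it is for an earthquake, the arrival times reveal only the differences $d(x,z_1)-d(x,z_2)$. Lassas and Saksala \cite{LS} showed that these differences, collected from all sources in the unknown part of the manifold, still determine the geometry. The purpose of this paper is to prove their theorem by an argument that is hardly longer than the one needed when the emission times are known.

\subsection{Definitions and the main result}\label{sec: setting}
For $j=1,2$, let $(N_j,g_j)$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\ge2$, with distance function $d_j$. Let $M_j\subset N_j$ be open and put $F_j=N_j\setminus M_j$. As in \cite{LS}, we require that the interior $F_j^{int}$ is non-empty and that $F_j$ is a smooth manifold whose boundary is $\p F_j=\p M_j$.

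\begin{definition}
The distance difference function of a point $x\in N_j$ is
\[
D^j_x(z_1,z_2)=d_j(x,z_1)-d_j(x,z_2),\qquad z_1,z_2\in F_j .
\]
We write $\D_j:N_j\to C(F_j\times F_j)$ for the map $x\mapsto D^j_x$. The distance difference data of $M_j$ consist of $(F_j,g_j|_{F_j})$ and the set $\D_j(M_j)$.
\end{definition}

The data do not tell which point a function in $\D_j(M_j)$ comes from. Thus the data of $M_1$ and $M_2$ agree when there is a diffeomorphism $\phi:F_1\to F_2$ such that
\begin{gather}
\phi^*(g_2|_{F_2})=g_1|_{F_1},\label{data a}\\
\{D^1_x\,;\ x\in M_1\}=\{D^2_y(\phi(\cdot),\phi(\cdot))\,;\ y\in M_2\}.\label{data b}
\end{gather}
The first observation is that sources in the known part can be added to the data.

\begin{proposition}\label{prop: extension}
If \eqref{data a} and \eqref{data b} hold, then $d_1(z,w)=d_2(\phi(z),\phi(w))$ for all $z,w\in F_1$. Consequently, \eqref{data b} holds also with $N_1,N_2$ in place of $M_1,M_2$.
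\end{proposition}

Our goal is the following result, the main theorem of \cite{LS}.

\begin{theorem}[Lassas and Saksala]\label{thm: main}
Let $(N_j,g_j)$, $M_j$ and $F_j$ be as above, and suppose that \eqref{data a} and \eqref{data b} hold. Then there is a Riemannian isometry $\Psi:(N_1,g_1)\to(N_2,g_2)$ with $\Psi|_{F_1}=\phi$.
\end{theorem}

Both statements are proved in Section \ref{sec: proof}, which has five subsections. The first recalls facts on the cut locus, and the second proves Proposition \ref{prop: extension}. In the last three we show that the map $\Psi$ which matches points having the same distance difference function is a homeomorphism, a diffeomorphism, and an isometry. Section \ref{sec: complete}, which is not needed for Theorem \ref{thm: main}, applies the same argument to complete manifolds.

\subsection{Earlier results and related inverse problems}

\subsubsection{Earlier proofs of the theorem}
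Lassas and Saksala \cite{LS} first show that $\Psi$ is a diffeomorphism. They then recognize in the data a family of unparametrized geodesics, deduce that the two metrics are geodesically equivalent, and conclude using the first integrals of Matveev and Topalov \cite{MT}. De Hoop and Saksala \cite{HS} treat observations on a boundary under a visibility condition.

Ivanov \cite{I1} found a different proof, valid for complete manifolds and local data, and extended it in \cite{I2} to observations on an arbitrary boundary. This is the closest earlier work, and the idea that the metric can be found at each point separately, from an open set of directions, appears there. Ivanov proves that $\Psi$ is locally bi-Lipschitz, using Toponogov's theorem and a quantitative extension property of minimizing geodesics. He then shows that $\Psi$ maps suitable minimizing geodesics to geodesics. The last step, in the form given in \cite[Sec.~5]{I2}, differentiates the data along pairs of these geodesics to show that $d\Psi$ is almost everywhere a homothety, and then that its factor is one. The theorems of Rademacher and Myers--Steenrod complete the argument. For simple manifolds observed on the boundary there is a short proof by Ilmavirta, Liu and Saksala \cite{ILS}, but it does not cover Theorem \ref{thm: main}.

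We keep the order of the steps in \cite{LS}. We also take from there the extension of the data by the triangle inequality, the compactness argument for the continuity of $\Psi$, and the use of distance differences as coordinates. All of these are proved below. The smoothness step becomes shorter because we need a chart on only one manifold at a time, so the genericity argument of \cite{LS} for tuples of observation points is not required.

The main simplification is in the determination of the metric. The proofs in \cite{LS,HS,I1,I2} all pass through a correspondence between the geodesics of the two manifolds. We replace this correspondence, and everything that is deduced from it, by the chain rule and the triangle inequality \eqref{antipodal}. No comparison geometry and no almost everywhere differentiation is used.

\subsubsection{Distance functions}
When the emission times are known, the data consist of the functions $d(x,\cdot)$. Their differentials in $x$ fill an open piece of the unit cosphere, and this piece determines the metric. The method goes back to work on boundary distance functions \cite{Ku,KKL}; for open observation sets see \cite{HLOS,Tz,ISTU}. Our last step is an adaptation of it. An unknown emission time only translates the piece of the sphere by an unknown vector, the vector $b$ in \eqref{affine}, and the translation cancels when antipodal points are compared.

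\subsubsection{Light observation sets}
Kurylev, Lassas and Uhlmann \cite{KLU} determine the conformal class of a Lorentzian metric from observations of point sources. They find an open piece of each light cone by reconstructing light-like geodesics, and use the fact that such a piece determines the whole cone. Lemma \ref{lem: sphere} expresses the same standard principle for spheres.

\section{Proof of the main result}\label{sec: proof}

\subsection{Notations and basic facts on the cut locus}
Let $(N,g)$ be a complete, connected Riemannian manifold without boundary, of dimension $n\ge 2$. For $x\in N$, let $S_xN$ be the unit sphere of $T_xN$, let $\Cut(x)$ be the cut locus of $x$, and put
\[
R(x)=N\setminus(\{x\}\cup\Cut(x)).
\]
We use the following textbook facts, see \cite[Ch.~13]{dC} and \cite[Ch.~6 and Thm.~10.34]{Lee}.
\begin{itemize}
\item[(C1)] The set $R(x)$ is open and dense, and $z\in R(x)$ if and only if $x\in R(z)$.
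\item[(C2)] The map $\exp_x$ is a diffeomorphism from an open set $I_x\subset T_xN$, star-shaped about $0$, onto $N\setminus\Cut(x)$. For $v\in I_x$, the curve $\exp_x(tv)$, $0\le t\le1$, is the only minimizing geodesic from $x$ to $\exp_x(v)$.
\item[(C3)] The function $d(x,\cdot)$ is smooth on $R(x)$. Its gradient at $z$ is the velocity with which the unit speed minimizing geodesic from $x$ arrives at $z$.
\end{itemize}
Hence for $z\in R(x)$ the function $d(\cdot,z)$ is smooth near $x$, and its gradient at $x$ is the unit vector
\begin{equation}\label{xi}
\xi_x(z):=\nabla d(\cdot,z)\big|_x=-\frac{\exp_x^{-1}(z)}{|\exp_x^{-1}(z)|}\in S_xN ,
\end{equation}
where $\exp_x^{-1}$ takes its values in $I_x$.

\begin{lemma}\label{lem: sphere}
Let $V\subset R(x)$ be open and let $z_0\in V$. Then:
\begin{itemize}
\item[(i)] A polynomial on $T_xN$ that is constant on $\xi_x(V)$ is constant on $S_xN$.
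\item[(ii)] The vectors $\xi_x(z)-\xi_x(z_0)$, $z\in V$, span $T_xN$. In particular, $\xi_x$ is not constant on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C2) and \eqref{xi}, the set $\xi_x(V)$ is open in $S_xN$. On any great circle through $\xi_x(z_0)$, the polynomial in (i) is therefore a trigonometric polynomial that is constant on an arc, and hence constant. As $n\ge2$, these circles cover $S_xN$. This proves (i).

If $w$ is orthogonal to all the vectors in (ii), then $\langle w,\cdot\rangle$ is constant on $\xi_x(V)$. By (i) it is constant on $S_xN$, so $w=0$.
\end{proof}

\subsection{Extension of the data}
From now on we identify $F_1$ and $F_2$ by $\phi$ and call this set $F$. A diffeomorphism preserves the boundary, so $\p F=\p M_1=\p M_2$, and $F^{int}$ is open in both manifolds. By \eqref{data a}, a curve in $F$ has the same length in both metrics, and \eqref{data b} reads $\D_1(M_1)=\D_2(M_2)$.

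\begin{proof}[Proof of Proposition \ref{prop: extension}]
Let $z,w\in F$. Every $p\in\p F$ is a limit of points of $M_2$, and so
\[
d_2(p,w)=D^2_p(w,p)\le\sup_{y\in M_2}D^2_y(w,p)=\sup_{x\in M_1}D^1_x(w,p)\le d_1(p,w).
\]
Take a minimizing geodesic of $N_1$ from $z$ to $w$. If it lies in $F$, then $d_2(z,w)\le d_1(z,w)$. Otherwise it stays in $F$ up to some point $p\in\p F$, and
\[
d_2(z,w)\le d_2(z,p)+d_2(p,w)\le d_1(z,p)+d_1(p,w)=d_1(z,w).
\]
By symmetry, $d_1=d_2$ on $F\times F$. Thus $D^1_z=D^2_z$ for all $z\in F$, and $\D_1(N_1)=\D_2(N_2)$.
\end{proof}

\subsection{The manifolds are homeomorphic}

\begin{lemma}\label{lem: injective}
Let $x,x'\in N$. If $d(x,\cdot)-d(x',\cdot)$ is constant on a non-empty open set $U\subset N$, then $x=x'$.
\end{lemma}

\begin{proof}
Call the constant $c$. We may assume that $c\ge0$. By (C1), the open set $V=U\cap R(x)\cap R(x')$ is non-empty. At any $z\in V$ the two distance functions have the same gradient. By (C3), the minimizing geodesics from $z$ to $x$ and from $z$ to $x'$ start in the same direction. The second is shorter by $c$, so $x'$ lies on the first, at distance $c$ from $x$. By (C2) this means that
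\[
-c\,\xi_x(z)\in I_x\quad\text{and}\quad \exp_x(-c\,\xi_x(z))=x' .
\]
Since $\exp_x$ is injective on $I_x$, the vector $c\,\xi_x(z)$ does not depend on $z\in V$. Lemma \ref{lem: sphere}(ii) gives $c=0$, and so $x'=x$.
\end{proof}

The map $\D_j$ is thus injective, and by the triangle inequality it is $2$-Lipschitz for the supremum norm. As $N_j$ is compact, $\D_j$ is a homeomorphism onto its image. By Proposition \ref{prop: extension},
\[
\Psi=\D_2^{-1}\circ\D_1:N_1\to N_2
\]
is a well-defined homeomorphism that is the identity on $F$. By its definition,
\begin{equation}\label{identity}
d_1(p,z)-d_1(p,z_0)=d_2(\Psi(p),z)-d_2(\Psi(p),z_0)
\end{equation}
for all $p\in N_1$ and $z,z_0\in F$.

\subsection{The manifolds are diffeomorphic}\label{sec: smooth}
In this subsection and the next one, we fix an arbitrary $x\in N_1$ and put
\[
y=\Psi(x),\qquad V=F^{int}\cap R(x)\cap R(y).
\]
Here $R(x)$ and $\xi_x$ refer to $N_1$, while $R(y)$ and $\xi_y$ refer to $N_2$. The set $V$ is the intersection of two open dense subsets of $F^{int}$, so it is open and non-empty. We also fix $z_0\in V$.

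\begin{proposition}\label{prop: smooth}
The map $\Psi$ is a diffeomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: sphere}(ii) there are $z_1,\dots,z_n\in V$ such that the vectors $\xi_y(z_i)-\xi_y(z_0)$ form a basis of $T_yN_2$. Define
\[
H_j:N_j\to\R^n,\qquad H_j(p)=\big(d_j(p,z_i)-d_j(p,z_0)\big)_{i=1}^n .
\]
Then $H_1$ is smooth near $x$, and by the inverse function theorem $H_2$ is a smooth chart on a neighborhood $W$ of $y$. By \eqref{identity}, $H_1=H_2\circ\Psi$. Since $\Psi$ is continuous, we have $\Psi=(H_2|_W)^{-1}\circ H_1$ near $x$. Hence $\Psi$ is smooth, and by symmetry so is $\Psi^{-1}$.
\end{proof}

\subsection{The metrics $g_1$ and $\Psi^*g_2$ coincide}\label{sec: metric}

\begin{proposition}\label{prop: metric}
The differential $d\Psi_x:T_xN_1\to T_yN_2$ is a linear isometry.
\end{proposition}

\begin{proof}
Let $A:T_yN_2\to T_xN_1$ be the adjoint of $d\Psi_x$. Taking the gradient of \eqref{identity} with respect to $p$ at $p=x$, we get
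\begin{equation}\label{affine}
\xi_x(z)=A\,\xi_y(z)+b\qquad\text{for all }z\in V,
\end{equation}
where $b=\xi_x(z_0)-A\,\xi_y(z_0)$ does not depend on $z$. The left side is a unit vector. Hence the polynomial $\eta\mapsto|A\eta+b|^2$ equals $1$ on $\xi_y(V)$, and by Lemma \ref{lem: sphere}(i) it equals $1$ on the whole sphere $S_yN_2$. Using this at $\eta$ and at $-\eta$ gives
\begin{equation}\label{antipodal}
2|A\eta|\le|A\eta+b|+|A(-\eta)+b|=2\qquad\text{for all }\eta\in S_yN_2 .
\end{equation}
Thus $\|d\Psi_x\|=\|A\|\le1$. The same argument for $\Psi^{-1}$ gives $\|(d\Psi_x)^{-1}\|\le1$, so $d\Psi_x$ preserves lengths.
\end{proof}

As $x$ was arbitrary, $\Psi$ is a diffeomorphism that satisfies $\Psi^*g_2=g_1$ and extends $\phi$. This proves Theorem \ref{thm: main}.\hfill$\square$

\section{Application to complete manifolds and local data}\label{sec: complete}

Above, the metric on $F$ was used only to extend the data, and compactness only to show that $\Psi$ is a homeomorphism. One more continuity argument therefore gives Ivanov's more general uniqueness theorem \cite[Thm.~1.3]{I1}. In \cite{I1} the observation sets are identified by a diffeomorphism; here a homeomorphism is enough.

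\begin{theorem}\label{thm: complete}
Let $(N_j,g_j)$, $j=1,2$, be complete, connected Riemannian manifolds without boundary, of dimension $n\ge2$. Let $U_j,M_j\subset N_j$ be non-empty open sets, and define the functions $D^j_x$ on $U_j\times U_j$. If \eqref{data b} holds for a homeomorphism $\phi:U_1\to U_2$, then $(M_1,g_1|_{M_1})$ and $(M_2,g_2|_{M_2})$ are isometric Riemannian manifolds.
\end{theorem}

\begin{proof}
Identify $U_1$ and $U_2$ by $\phi$ and call this set $U$. By \eqref{data b} and Lemma \ref{lem: injective}, there is a bijection $\Psi:M_1\to M_2$ satisfying \eqref{identity} for $p\in M_1$ and $z,z_0\in U$. If $\Psi$ and $\Psi^{-1}$ are continuous, Subsections \ref{sec: smooth} and \ref{sec: metric} apply with $x\in M_1$ and with $U$ in place of $F^{int}$. So it suffices to prove, in either manifold $N$, that pointwise convergence $D_{x_k}\to D_x$ on $U\times U$ implies $x_k\to x$.

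By Lemma \ref{lem: injective}, the sequence $(x_k)$ has no accumulation point other than $x$. As $N$ is complete, we only have to show that the sequence is bounded. Suppose it is not. After passing to a subsequence, $d(x_k,x)\to\infty$, and by the Arzel\`a--Ascoli theorem the functions $d(x_k,\cdot)-d(x_k,x)$ converge locally uniformly to a $1$-Lipschitz function $f$ on $N$. Since $D_{x_k}\to D_x$, the function $f-d(x,\cdot)$ is constant on $U$.

Let $z\in V=U\cap R(x)$. A subsequence of minimizing geodesics from $z$ to $x_k$ converges to a unit speed geodesic $\gamma_z:[0,\infty)\to N$ with $f(\gamma_z(t))=f(z)-t$. The gradient of $f$ at $z$ is the unit vector $\nabla d(x,\cdot)|_z$, so $\dot\gamma_z(0)=-\nabla d(x,\cdot)|_z$. By (C3), $\gamma_z$ passes through $x$ at time $d(z,x)$ with velocity $\xi_x(z)$.

Now let $z,z'\in V$. Follow $\gamma_z$ from $z$ to $x$ and continue from there along $\gamma_{z'}$. The $1$-Lipschitz function $f$ decreases at unit rate along this curve, so the curve is minimizing and has no corner at $x$. Hence $\xi_x(z)=\xi_x(z')$ for all $z,z'\in V$, contrary to Lemma \ref{lem: sphere}(ii).
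\end{proof}

These arguments concern uniqueness only. They do not replace the quantitative bi-Lipschitz estimates and the stability result of \cite{I1}, and we have not treated the boundary observations of \cite{I2}.

\end{document}
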